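\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Short Proofs of Two Theorems of Craig\\ on the Coefficients of $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craig's thesis leads with two results. The first is that the parts of partitions into distinct parts are equidistributed modulo $t$, with a bias towards small residues which holds for $n>8$ when $t\le 10$. We prove the bias for every $t$ by a short argument that uses neither analysis nor a computer, and we give a one-page proof of the asymptotic formula with a smaller explicit error. The second result is the Coll--Mayers--Mayers Conjecture. We deduce it from two short estimates, which reduce the required finite check from $n\le350000$ to $n\le10000$.
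\end{abstract}

\section{Introduction}

\subsection{Partitions and $q$-series}

We write $\ell(\lambda)$ for the number of parts of a partition $\lambda$, and we put $(a;q)_\infty:=\prod_{k\ge0}(1-aq^k)$. By a theorem of Euler, partitions into distinct parts are generated by
\begin{equation}\label{Euler}
\xi(q):=(-q;q)_\infty=\frac1{(q;q^2)_\infty}.
\end{equation}

The thesis \cite{Cra} collects several independent projects. Its two leading results are stated in its Section 1.2 and proved in its Chapters 3 and 4, by long effective versions of Wright's circle method \cite{Wri} followed by large computations. We give simpler proofs of both. We do not treat the joint work in Chapters 5--8.

\subsection{Distinct parts in residue classes}

Beckwith and Mertens \cite{BM} showed that the parts of unrestricted partitions are asymptotically equidistributed modulo $t$, with a lower order preference for small residues. Craig took up the same question for distinct parts. For $0<r\le t$, let $D_{r,t}(n)$ be the total number of parts congruent to $r$ modulo $t$ in the partitions of $n$ into distinct parts.

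\begin{theorem}\label{Asymptotic}
For fixed $0<r\le t$, as $n\to\infty$ we have
\[
D_{r,t}(n)=\frac{3^{1/4}e^{\pi\sqrt{n/3}}}{2\pi tn^{1/4}}
\left(\log2+\left[\Big(\frac{\sqrt3}{8\pi}+\frac{\pi}{48\sqrt3}\Big)\log 2-\frac{\pi}{4\sqrt3}\Big(r-\frac t2\Big)\right]\frac1{\sqrt n}+O\Big(\frac1n\Big)\right).
\]
\end{theorem}

The effective form involves the Bernoulli polynomials $B_j$ and Craig's integrals $V_j(n)$, which we recall in \eqref{V}.

\begin{theorem}\label{Effective}
For $0<r\le t$ and $n\ge534$, we have
\begin{multline*}
\left|D_{r,t}(n)-\frac{\log2}{t}V_0(n)+\frac12B_1\Big(\frac rt\Big)V_1(n)-\frac t8B_2\Big(\frac rt\Big)V_2(n)+\frac{t^3}{192}B_4\Big(\frac rt\Big)V_4(n)\right|\\
\le \frac{8t^5}{n^3}e^{\pi\sqrt{n/3}}+2n\,e^{\frac{3\pi}4\sqrt{n/3}}.
\end{multline*}
\end{theorem}

Our proof of the bias does not use either of these formulas.

\begin{theorem}\label{Bias}
Let $0<r<s\le t$ and $n\ge0$. Then $D_{r,t}(n)\ge D_{s,t}(n)$, except possibly when $(r,s,n)$ is one of
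\begin{equation}\label{Five}
(1,2,2),\quad(2,3,4),\quad(2,4,4),\quad(3,4,7),\quad(4,5,8).
\end{equation}
In particular, the inequality holds for every $t$ and every $n>8$.
\end{theorem}

\begin{remark}
These statements compare with those of \cite{Cra} as follows.
\begin{enumerate}
\item Theorem \ref{Asymptotic} is \cite[Theorem 1.2]{Cra} with one correction. The term $\pi/(48\sqrt3)$, which comes from the factor $e^{z/24}$ in \eqref{Modular}, is missing there. It contributes a relative amount $0.000378$ at $n=10000$, and this accounts for the ratios $1.000365$, $1.000378$, $1.000422$ in Craig's Table 1.
\item Theorem \ref{Effective} implies \cite[Theorem 1.4]{Cra}, which has a larger error and assumes $t\geq 2$ and $n>400t^2/3$.
\item The bias is proved in \cite[Corollary 1.5]{Cra} for large $n$. For $t\le10$ it is proved there for $n>8$, after computing more than $10^5$ coefficients. The list \eqref{Five} is proposed on numerical evidence in \cite[Remark 1.6]{Cra}. We know of no earlier proof for all $t$.
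\end{enumerate}
\end{remark}

\subsection{The index of seaweed algebras}

Dergachev and Kirillov \cite{DK} computed the index of a seaweed Lie algebra from a certain graph. Coll, Mayers, and Mayers \cite{CMM} used this to define a partition statistic $\ind(\lambda)$, which we recall in Section \ref{SeoYee}. Among the partitions of $n$ into odd parts, let $e(n)$ have even index and $o(n)$ have odd index. Put
\[
G(q):=\frac1{(q;q^4)_\infty(-q^3;q^4)_\infty}=\frac1{(q;-q^2)_\infty}=:\sum_{n\ge0}a(n)q^n.
\]
The following was conjectured in \cite{CMM} and is \cite[Theorem 1.8]{Cra}.

\begin{theorem}\label{CMMTheorem}
For all $n\ge0$ we have $a(n)=|e(n)-o(n)|$. In particular, $a(n)\ge0$.
\end{theorem}

Seo and Yee \cite{SY} reduced the theorem to the inequality $a(n)\ge0$, and Chern \cite{Che} proved this for $n\ge2.4\times10^{14}$. Craig proved it for $n\ge350000$ and computed the other coefficients. We prove it for $n\ge10000$.

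\begin{remark}
Two comments on the proofs are in order.
\begin{enumerate}
\item Our proof of Theorem \ref{CMMTheorem} still needs one computation, the expansion of $G(q)$ up to $q^{10000}$. Chern carried this out, as reported in \cite[Section 1]{Cra2}, and Craig's larger computation repeats it. We have not rerun it. All other numerical steps below can be checked on a pocket calculator.
\item The analytic arguments keep the framework of \cite{Cra}: Wright's circle method, Euler--Maclaurin summation as in Zagier \cite{Zag}, and a termwise bound for the logarithm on minor arcs. There are three savings. First, we bound Euler--Maclaurin remainders by partial fractions, which removes all numerical integration. Second, $\xi(q)$ and $G(q)G(-q)=\xi(q^2)$ are eta quotients and so transform exactly (compare the treatment of $k$-regular partitions by Jackson and Otgonbayar \cite{JO}). Third, we estimate $G$ sharply near $q=\pm i$, where its growth comes close to the growth at $q=\pm1$. The leading behavior of such products at roots of unity is also given by \cite[Theorem 1.1]{Che}.
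\end{enumerate}
\end{remark}

Section 2 contains the tools. Section 3 proves Theorems \ref{Asymptotic}--\ref{Bias}, and Section 4 proves Theorem \ref{CMMTheorem}.

\section{Background}

\subsection{The product $\xi(q)$}

Let $\re z>0$. The transformation $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ of Dedekind's eta function \cite[Theorem 3.1]{Apo}, applied to $\xi(q)=(q^2;q^2)_\infty/(q;q)_\infty$, gives
\begin{equation}\label{Modular}
\xi(e^{-z})=\xi_0(z)\,(\omega;\omega^2)_\infty,\qquad
\xi_0(z):=\frac1{\sqrt2}\exp\Big(\frac{\pi^2}{12z}+\frac z{24}\Big),\quad \omega:=e^{-2\pi^2/z}.
\end{equation}
Expanding the logarithm of \eqref{Euler} gives
\begin{equation}\label{LogXi}
\log\xi(e^{-z})=\sum_{m\ge1}\frac1{2m\sinh mz}.
\end{equation}
To estimate such sums we use, for $z=x+iy$, the identities
\begin{equation}\label{Hyp}
\begin{aligned}
|\sinh z|^2&=\sinh^2x+\sin^2y,&\qquad \re\frac1{\sinh z}&=\frac{\sinh x\cos y}{|\sinh z|^2},\\
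|\cosh z|^2&=\sinh^2x+\cos^2y,& \re\frac1{\cosh z}&=\frac{\cosh x\cos y}{|\cosh z|^2}.
\end{aligned}
\end{equation}
In particular, $|\sinh mz|$ and $|\cosh mz|$ are at least $mx$.

\subsection{Euler--Maclaurin summation}

Put $\beta_N:=\max_{[0,1]}|B_N|/N!$. Then $\beta_1=1/2$, $\beta_3=\sqrt3/216$, and $\beta_6=1/30240$.

\begin{lemma}\label{EM}
Let $f(w)=F(e^{-w})$, where $F$ is holomorphic in the open unit disk and at $1$, and $F(0)=0$. Suppose that for some $N\ge1$, $M\ge3$, $c>0$, and $\Theta\subset\RR\setminus\{0\}$ we have
\[
|f^{(N)}(w)|\le c\sum_{\theta\in\Theta}|w-i\theta|^{-M}\qquad(\re w>0).
\]
Then for $0<\alpha\le1$, $\re h>0$, and $\rho:=|h|/\re h$, we have
\[
\sum_{k\ge0}f((k+\alpha)h)=\frac1h\int_0^\infty f(w)\,dw-\sum_{j=1}^N\frac{B_j(\alpha)}{j!}f^{(j-1)}(0)h^{j-1}+R,
\]
where $|R|\le2c\beta_N|h|^{N-1}\rho^{M-1}\sum_{\theta\in\Theta}|\theta|^{1-M}$.
\end{lemma}

\begin{proof}
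The function $f$ and its derivatives decay exponentially as $\re w\to\infty$, so the integral of $f$ along the ray through $h$ equals its integral along $[0,\infty)$. The classical Euler--Maclaurin formula for $u\mapsto f(hu)$ therefore gives the expansion with
\[
R=-\frac{h^N}{N!}\int_0^\infty B_N(\{\alpha-u\})f^{(N)}(hu)\,du.
\]
Hence $|R|\le\beta_N|h|^{N-1}\int|f^{(N)}(w)|\,|dw|$, where the integral is along the ray. The point $i\theta$ is at distance $d=|\theta|/\rho$ from the line $\RR h$. The integral of $|w-i\theta|^{-M}$ along that line is at most $d^{1-M}\int_\RR(1+u^2)^{-3/2}du=2d^{1-M}$. Now sum over $\theta$.
\end{proof}

\section{Biases for Distinct Parts}

\subsection{Generating functions}

Let $d_m(n)$ count the partitions of $n$ into distinct parts that contain $m$. Then
\begin{equation}\label{GF}
\sum_{n\ge0}d_m(n)q^n=\frac{q^m\xi(q)}{1+q^m},\qquad D_{r,t}(n)=\sum_{k\ge0}d_{r+kt}(n).
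\end{equation}
The bias holds because $d_m(n)$ is almost always non-increasing in $m$.

\begin{lemma}\label{Monotone}
For $m\ge1$ and $n\notin\{2,4,7,8\}$, we have $d_m(n)\ge d_{m+1}(n)$.
\end{lemma}

\begin{proof}
By \eqref{GF} and \eqref{Euler},
\begin{equation}\label{Difference}
\sum_{n\ge0}\big(d_m(n)-d_{m+1}(n)\big)q^n=\frac{q^m(1-q)\xi(q)}{(1+q^m)(1+q^{m+1})},
\qquad (1-q)\xi(q)=\prod_{\substack{k\ge3\\ k\text{ odd}}}\frac1{1-q^k}.
\end{equation}

Suppose that $m\ge5$. Write $\{m,m+1\}=\{b,c\}$ with $b\ge5$ odd and $c\ge6$ even. We absorb $1/(1+q^b)$ and $1/(1+q^c)$ into different factors of the last product, using
\begin{align*}
\frac1{(1+q^b)(1-q^b)}&=\frac1{1-q^{2b}},\\
\frac1{(1+q^c)(1-q^3)}&=\frac{1+q^3}{1-q^{12}}&&\text{if }c=6,\\
\frac1{(1+q^c)(1-q^3)(1-q^{c-3})}&=\frac1{1-q^{2c}}\left(\frac1{1-q^3}+\frac{q^{c-3}}{1-q^{c-3}}\right)&&\text{if }c\ge8.
\end{align*}
In the last case $3<c-3<b$, so no factor is used twice. The right-hand sides and the unused factors all have non-negative coefficients, and hence so does \eqref{Difference}.\footnote{The splitting in the last identity, like the injection in the next paragraph, is a standard device for partition inequalities. A signed form of the splitting appears in \cite{Li}.}

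Now suppose that $m\le4$. Let $u_m(N)$ count the partitions of $N$ into distinct parts other than $m$ and $m+1$. By \eqref{Difference},
\[
d_m(n)-d_{m+1}(n)=u_m(n-m)-u_m(n-m-1).
\]
If $N>\binom m2$, then the largest part of such a partition is at least $m+2$. Adding $1$ to that part shows that $u_m(N+1)\ge u_m(N)$. The values $u_m(0),\dots,u_m(\binom m2+1)$ for $m=1,2,3,4$ are
\[
(1,0),\qquad(1,1,0),\qquad(1,1,1,1,0),\qquad(1,1,1,2,1,1,2,2).
\]
Each list decreases exactly once, and these decreases correspond to $n=2,4,7,8$.
\end{proof}

\subsection{Proof of Theorem \ref{Bias}}

By \eqref{GF}, we have
\[
D_{r,t}(n)-D_{s,t}(n)=\sum_{k\ge0}\big(d_{r+kt}(n)-d_{s+kt}(n)\big).
\]
If $n\notin\{2,4,7,8\}$, then every summand is non-negative by Lemma \ref{Monotone}.

For $n=2,4,7,8$, the sequences $d_1(n),\dots,d_n(n)$ are
\[
(0,1),\qquad(1,0,1,1),\qquad(2,2,1,2,1,1,1),\qquad(3,2,2,1,2,1,1,1).
\]
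So a summand is negative only if $(r+kt,s+kt,n)$ is in the list \eqref{Five}. With $k\ge1$, this happens only for $(r,s,t,n)=(1,2,2,7)$ and $(1,2,3,8)$. In both cases $D_{r,t}(n)=D_{s,t}(n)=5$. \qed

\subsection{Proof of Theorem \ref{Effective}}

Put $A:=\pi^2/12$, $x:=\sqrt{A/n}$, $z:=x+iy$, and $\rho:=|z|/x$. Since $n\ge534$, we have $x<\pi/80$ and $nx=A/x=\frac\pi2\sqrt{n/3}>20$. Craig's integrals are
\begin{equation}\label{V}
V_j(n):=\frac1{2\pi}\int_{-10x}^{10x}z^{j-1}\xi_0(z)e^{nz}\,dy.
\end{equation}
Let $f(w):=1/(e^w+1)$ and $L(z):=\sum_{k\ge0}f((k+\frac rt)tz)$. By \eqref{GF} and Cauchy's formula,
\[
D_{r,t}(n)=\frac1{2\pi}\int_{-\pi}^{\pi}L(z)\xi(e^{-z})e^{nz}\,dy.
\]
For all $y$ we have $|L(z)|\le\sum_{k\ge1}1/(e^{kx}-1)\le\sum_{k\ge1}ke^{-kx}\le x^{-2}\le2n$.

We first replace $\xi$. On the minor arc $10x\le|y|\le\pi$, the term $m=1$ of \eqref{LogXi} has real part at most $\pi/(40x)$. Indeed, by \eqref{Hyp} this real part is non-positive if $|y|\ge\pi/2$, and it is at most $1/(2|\sin y|)\le\pi/(4|y|)$ otherwise. Thus
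\[
x\log|\xi(e^{-z})|\le\frac\pi{40}+\sum_{m\ge2}\frac1{2m^2}<0.41<\frac A2.
\]
On the major arc $|y|\le10x$ we have $|\omega|\le e^{-2\pi^2/(101x)}<0.01$, so \eqref{Modular} gives $|\xi(e^{-z})-\xi_0(z)|\le2|\omega\xi_0(z)|\le2<e^{A/(2x)}$. Therefore, dropping the minor arc and replacing $\xi$ by $\xi_0$ on the major arc costs at most $2n\,e^{3A/(2x)}$. This is the second error term.

We now replace $L$ on the major arc. We have $\int_0^\infty f=\log2$ and
\[
f(w)=\frac12-\frac w4+\frac{w^3}{48}-\frac{w^5}{480}+\cdots,\qquad
f^{(6)}(w)=-720\sum_{\theta\in\pi+2\pi\ZZ}(w-i\theta)^{-7},
\]
where $\sum\theta^{-6}=1/480$. Apply Lemma \ref{EM} with $N=6$, $M=7$, and $h=tz$, and move the term $j=6$ into the error. This gives
\[
\left|L(z)-\frac{\log2}{tz}+\frac12B_1\Big(\frac rt\Big)-\frac{tz}8B_2\Big(\frac rt\Big)+\frac{(tz)^3}{192}B_4\Big(\frac rt\Big)\right|
\le\Big(3\rho^6+\frac14\Big)\beta_6|tz|^5\le\frac{(tx)^5\rho^{11}}{9000}.
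\]
Moreover, $\rho^{11}|\xi_0(z)|\le\rho^{11}e^{A/(x\rho^2)}\le36000\,e^{A/x}$. This is clear for $\rho\le2$. For $2\le\rho\le\sqrt{101}$ it follows from $A/x>20$ and $101^{11/2}e^{-15}<36000$. So replacing $L$ costs at most
\[
\frac{20x}{2\pi}\cdot4(tx)^5e^{2A/x}=\frac{40A^3t^5}{\pi n^3}e^{2A/x}<\frac{8t^5}{n^3}e^{\pi\sqrt{n/3}}.
\]
What remains is the stated combination of the $V_j(n)$. \qed

\subsection{Proof of Theorem \ref{Asymptotic}}

Put $n':=n+\frac1{24}$. Complete the path in \eqref{V} to a Hankel contour by adding the rays $\operatorname{Im}z=\pm10x$, $\re z\le x$. On these rays $|A/z|\le A/(10x)$. The integral representation of the modified Bessel function $I_{-j}=I_j$ thus gives
\[
V_j(n)=\frac1{\sqrt2}\Big(\frac A{n'}\Big)^{j/2}I_j(X)+O\big(e^{1.1A/x}\big),\qquad
X:=2\sqrt{An'}=\pi\sqrt{\frac n3}+\frac{\pi}{48\sqrt{3n}}+O(n^{-3/2}).
\]
From $I_j(X)=e^X(2\pi X)^{-1/2}\big(1-\frac{4j^2-1}{8X}+O(X^{-2})\big)$ we obtain
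\[
V_0(n)=\frac{3^{1/4}e^{\pi\sqrt{n/3}}}{2\pi n^{1/4}}\left(1+\Big(\frac{\sqrt3}{8\pi}+\frac\pi{48\sqrt3}\Big)\frac1{\sqrt n}+O\Big(\frac1n\Big)\right),\qquad
\frac{V_1(n)}{V_0(n)}=\frac\pi{2\sqrt{3n}}+O\Big(\frac1n\Big),
\]
and $V_2(n),V_4(n)=O(V_0(n)/n)$. Substitute these into Theorem \ref{Effective} and use $B_1(\alpha)=\alpha-\frac12$. \qed

\section{The Coll--Mayers--Mayers Conjecture}

\subsection{The reduction of Seo and Yee}\label{SeoYee}

Let $\lambda$ be a partition of $n$, and cut $1,\dots,n$ into consecutive blocks of lengths $\lambda_1,\lambda_2,\dots$. Join two different points by an upper edge if they are mirror images within a block, and by a lower edge if their sum is $n+1$. If the resulting graph has $C$ cycles and $P$ paths, counting isolated points as paths, then $\ind(\lambda)=2C+P-1$.

We recall the argument of \cite{SY}. Suppose that all parts of $\lambda$ are odd. Then $\ell(\lambda)$ points lack an upper edge. One point lacks a lower edge if $n$ is odd, and none does if $n$ is even. Each path accounts for two missing edges and $\ell(\lambda)\equiv n\pmod 2$, so $P=\lceil\ell(\lambda)/2\rceil$. On the other hand, $G(q)$ counts $\lambda$ with the sign
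\[
\prod_i(-1)^{(\lambda_i-1)/2}=(-1)^{(n-\ell(\lambda))/2}=(-1)^{\lceil n/2\rceil-P}.
\]
Hence $a(n)=(-1)^{\lceil n/2\rceil}(o(n)-e(n))$, and it remains to prove that $a(n)\ge0$.

\subsection{Notation}

From now on $n\ge10000$, and we put
\[
\kappa:=\frac{\pi^2}{48}=0.20561\ldots,\qquad x:=\sqrt{\frac\kappa n}<\frac1{220},\qquad \Lambda:=\frac\kappa x=nx>45.
\]
We write $z=x+iy=x(1+iv)$ and $\rho=|z|/x=\sqrt{1+v^2}$. Cauchy's formula becomes
\begin{equation}\label{Cauchy}
\frac{2\pi}{x}e^{-2\Lambda}a(n)=\int_{-\pi/x}^{\pi/x}G(e^{-z})e^{nz-2\Lambda}\,dv.
\end{equation}
Expanding the logarithm of $G(q)=1/(q;-q^2)_\infty$ gives
\begin{equation}\label{LogG}
\log G(\pm e^{-z})=\sum_{m\text{ even}}\frac1{2m\sinh mz}\pm S(z),\qquad S(z):=\sum_{m\text{ odd}}\frac1{2m\cosh mz},
\end{equation}
where $m\ge1$. By \eqref{LogXi}, the sum over even $m$ equals $\frac12\log\xi(e^{-2z})$.

\subsection{Major arc bounds}

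The major arcs are $q=\pm e^{-z}$ with $|v|\le5$.

\begin{lemma}\label{Major}
The contribution of the two major arcs to \eqref{Cauchy} has real part at least $2.5\,x^{1/4}$.
\end{lemma}

\begin{proof}
We have $2S'(z)=\sum_{k\ge0}\sech'((k+\frac12)2z)$. The partial fraction expansion of $\sech$ gives $|\sech''w|\le2\sum|w-i\theta|^{-3}$, where $\theta$ runs over $\frac\pi2+\pi\ZZ$ and $\sum\theta^{-2}=1$. Lemma \ref{EM} with $f=\sech'$, $N=1$, and $M=3$ therefore yields $|2S'(z)+\frac1{2z}|\le2\rho^2$. For $|v|\le5$ it follows that $|S'(z)|\le\frac1{4x}+26<\frac{0.37}x$, and so
\[
|S(z)-S(x)|\le0.37|v|.
\]

Next, $\kappa/z+nz-2\Lambda=-\Lambda v^2/(1+iv)$. By \eqref{LogG} and \eqref{Modular}, the major arcs contribute
\begin{equation}\label{MainTerm}
2^{-1/4}\Big(e^{S(x)}J_++(-1)^ne^{-S(x)}J_-\Big),\qquad
J_\pm:=\int_{-5}^5\exp\Big(\varepsilon_\pm(v)-\frac{\Lambda v^2}{1+iv}\Big)dv,
\end{equation}
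where $\varepsilon_\pm(v):=\frac z{24}+\frac12\log(\omega;\omega^2)_\infty\pm(S(z)-S(x))$, now with $\omega=e^{-\pi^2/z}$. Both $|z|/24$ and $|\omega|\le e^{-\pi^2/(26x)}$ are less than $x/2$, so $|\varepsilon_\pm(v)|\le x+0.37|v|$.

We compare $J_\pm$ with $\int_\RR e^{-\Lambda v^2}dv=\sqrt{\pi/\Lambda}$, using $|e^b-e^c|\le|b-c|e^{\max(\re b,\re c)}$. For $|v|\le\frac12$ we have $e^{|\varepsilon_\pm|}<1.21$, so the two integrands differ by at most
\[
1.21\big(x+0.37|v|+\Lambda|v|^3\big)e^{-0.8\Lambda v^2}.
\]
The integral of this over $|v|\le\frac12$ is at most $1.21\big(\kappa+\frac{0.37}{0.8}+\frac1{0.64}\big)/\Lambda<2.8/\Lambda$. The parts of the two integrals with $|v|\ge\frac12$ total at most $(9e^{1.86}+1)e^{-\Lambda/5}<0.4/\Lambda$. Since $\Lambda>45$, we conclude that
\begin{equation}\label{Gauss}
\big|J_\pm-\sqrt{\pi/\Lambda}\big|\le3.2/\Lambda<0.27\sqrt{\pi/\Lambda}.
\end{equation}

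Finally, $\sech u\ge e^{-u}$ for $u\geq0$, so $S(x)\ge\frac14\log\coth\frac x2\ge\frac14\log\frac2x$. As $\sqrt{\pi/\Lambda}>3.9\sqrt x$, the real part of \eqref{MainTerm} is at least
\[
x^{-1/4}\big(0.73-1.27\sqrt{x/2}\big)\cdot3.9\sqrt x>2.5\,x^{1/4}.\qedhere
\]
\end{proof}

\subsection{Minor arc bounds}

\begin{lemma}\label{Minor}
On the arc $q=ie^{-z}$, $0\le v\le10$, and on its complex conjugate, we have $x\log|G(q)|<0.1834$. At all other points of the circle $|q|=e^{-x}$ outside the major arcs, we have $x\log|G(q)|<0.164$.
\end{lemma}

\begin{proof}
First let $q=ie^{-z}$ with $|v|\le60$. Then $-q^2=e^{-2z}$, so
\[
\log G(q)=\sum_{k\ge0}f\big((k+\tfrac12)2z\big),\qquad f(w):=-\log(1-ie^{-w}).
\]
Here $\int_0^\infty f=\sum_{m\ge1}i^m/m^2=-\kappa+iK$, where $K=0.91596\ldots$ is Catalan's constant. Also $|f'(0)|=1/\sqrt2$ and $f'''(w)=-2\sum(w-i\theta)^{-3}$, where $\theta$ runs over $\frac\pi2+2\pi\ZZ$ and $\sum\theta^{-2}=\frac12$. Since $B_1(\frac12)=B_3(\frac12)=0$ and $B_2(\frac12)=-\frac1{12}$, Lemma \ref{EM} with $N=M=3$ gives
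\[
x\log|G(q)|\le\frac{Kv-\kappa}{2(1+v^2)}+\frac{x^2\rho}{16}+\frac{x^3\rho^4}{15}.
\]
The maximum of the first term over $\RR$ is $\frac14(\sqrt{K^2+\kappa^2}-\kappa)<0.1833$. For $0\le v\le10$, the other two terms total less than $0.0001$. For the remaining $|v|\le60$, the first term is less than $K/20<0.046$ and the other two total less than $0.082$. This proves the lemma near $i$, and by conjugation near $-i$.

It remains to treat $q=e^{-x-iy}$ where $y$ is at distance at least $5x$ from $\pi\ZZ$ and at least $60x$ from $\frac\pi2+\pi\ZZ$. Let $T_m$ be the real part of the $m$th term of $\log G(e^{-z})$ in \eqref{LogG}. We always have $T_m\le1/(2m^2x)$. For odd $m$, \eqref{Hyp} and the inequality of arithmetic and geometric means also give
\[
T_m\le\frac{\coth mx}{4m}\le\frac1{4m^2x}+\frac x{12}.
\]
Using this for $m=3,5,7$, we find that
\[
x\sum_{m\ge3}T_m\le\frac{\pi^2}{12}-\frac58-\frac1{36}-\frac1{100}-\frac1{196}+\frac{x^2}4<0.155.
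\]
For the first two terms we use \eqref{Hyp} again. If $\cos2y\le0$, then $T_2\le0$ and
\[
T_1\le\frac1{2|\cos y|}\le\frac1{2\sin60x}<\frac{0.009}x.
\]
If $\cos2y>0$, then
\[
T_1\le\frac1{\sqrt2}<\frac{0.0033}x,\qquad T_2\le\frac{\sinh2x}{4\sin^210x}<\frac{0.0051}x.
\]
In both cases $x\log|G(q)|<0.155+0.009=0.164$.
\end{proof}

\subsection{Proof of Theorem \ref{CMMTheorem}}

Where $x\log|G|\le b$, the integrand of \eqref{Cauchy} has modulus at most $e^{-(\kappa-b)/x}$. The two special arcs of Lemma \ref{Minor} have total length $20$ in the variable $v$, and the whole circle has length $2\pi/x$. Lemmas \ref{Major} and \ref{Minor} therefore give
\[
\frac{2\pi}xe^{-2\Lambda}a(n)\ge2.5\,x^{1/4}-20e^{-0.022/x}-\frac{2\pi}xe^{-0.041/x}.
\]
At $x=1/220$ the right side exceeds $0.64-0.16-0.17>0$. After division by $x^{1/4}$, both subtracted terms are increasing functions of $x$ on $(0,1/220]$. Hence $a(n)>0$ for all $n\ge10000$.

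For $n\le10000$, direct expansion of the product shows that $a(n)\ge0$; this is the computation of Chern reported in \cite[Section 1]{Cra2}. The theorem now follows from Section \ref{SeoYee}. \qed

\begin{remark}
The same estimates give the size of $a(n)$. Put $Q(q):=(q^3;q^4)_\infty/(q;q^4)_\infty$, so that $e^{2S(x)}=Q(e^{-x})^2/Q(e^{-2x})$. The classical limit of the $q$-gamma function gives $Q(e^{-x})\sim\Gamma(\frac14)/(2\Gamma(\frac34)\sqrt x)$ as $x\to0$. Thus \eqref{MainTerm}, \eqref{Gauss}, and Lemma \ref{Minor} yield
\[
a(n)\sim\frac{\Gamma(\frac14)\,\kappa^{1/8}}{2^{7/4}\pi\,n^{5/8}}\,e^{\frac\pi2\sqrt{n/3}}.
\]
This is equivalent to the asymptotic relation in \cite[Theorem 1.2]{Che} and \cite[Theorem 1.7]{Cra}. Craig also derives an explicit error term for that relation as a step towards Theorem \ref{CMMTheorem}. We do not need or reprove it.
\end{remark}

\end{document}
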